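\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\sig}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\id}{{\rm{id}}}
\newcommand{\dist}{{\rm{dist}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[The multiple recurrence threshold]
{The multiple recurrence threshold for stationary group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


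\begin{abstract}
We determine the largest measure that a set in a stationary system can have without being $k$-fold recurrent. It follows that the multiple recurrence theorem of Furstenberg and Glasner needs no hypothesis on the orders of elements when the group is non-discrete, or infinite and locally graded. We show that multiple recurrence fails for some infinite groups, and that it holds for a simple group of prime exponent all of whose abelian subgroups are cyclic.
\end{abstract}

\maketitle

\tableofcontents \setcounter{secnumdepth}{1}

\section*{Introduction}

Szemer\'edi's theorem \cite{Sz}, in the dynamical form given to it by Furstenberg \cite{F}, says that under a measure preserving transformation every set of positive measure returns to itself along arithmetic progressions of any length. A non-amenable group acting on a compact space may preserve no measure, but there is always a stationary one. It is therefore natural to ask how much of the theorem is true for stationary measures.

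We first fix the setting. The letter $G$ denotes a locally compact second countable group, and $\mu$ a Borel probability measure on $G$ whose support generates a dense subgroup. (Some such assumption is needed, since every measure is stationary for the point mass at the identity. We make no assumption of absolute continuity.)

\begin{definition}
A {\em stationary $(G,\mu)$ space} is a standard probability space $(X,\nu)$ with a measurable non-singular action of $G$ such that $\mu*\nu=\nu$. For a measurable $A\subset X$ and $k\ge 1$ we put
$$
R_k(A)=\{\ga\in G\setminus\{\id\} : \nu(A\cap\ga^{-1}A\cap\cdots\cap\ga^{-k}A)>0\},
$$
and we call $A$ {\em $k$-recurrent} if $R_k(A)\neq\emptyset$.
\end{definition}

Following \cite{FG2}, a group is {\em OU} (order unbounded) if it does not have finite exponent. From their structure theorem for stationary systems \cite{FG1}, Furstenberg and Glasner deduced the following.

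\begin{theorem}[\cite{FG2}]\label{thm:FG}
If $G$ is OU, then every set $A$ of positive measure in a stationary $(G,\mu)$ space is $k$-recurrent for every $k$. Moreover $R_k(A)$ contains an element of order greater than $k$.
\end{theorem}

The last assertion obviously requires $G$ to be OU. For the recurrence itself, which is the problem posed in \cite{FG2}, the role of this hypothesis is much less clear. It is shown there that the case $k=1$ holds for every infinite discrete group, and that the hypothesis is not needed for strongly approximately transitive actions. One might expect, then, that multiple recurrence holds for all infinite groups. Later work on stationary systems has treated single recurrence for locally compact groups \cite{AB} and product sets \cite{BF}, but we know of none which addresses this question.

Our answer is given in terms of a combinatorial invariant of $G$.

\begin{definition}
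A {\em $k$-progression} is a set $\{t,\ga t,\dots,\ga^kt\}\subset G$ with $\ga\ne\id$. Its terms need not be distinct. A subset of $G$ is {\em $k$-free} if it contains no $k$-progression. We put
$$
s_k(G)=\inf_\la\ \sup\{\la(E): E\subset G \text{ is $k$-free}\},
$$
where $\la$ ranges over the finitely supported probability measures on $G$.
\end{definition}

This is an instance of Kelley's intersection number \cite{K}. Densities of the same kind on groups were studied by Solecki \cite{So} and Banakh \cite{B}. Our main result, Theorem \ref{thm:main}, is that for all $G$, $\mu$ and $k$,
$$
\max\{\nu(A): A \text{ is not $k$-recurrent}\}=s_k(G),
$$
the maximum being over all sets in all stationary $(G,\mu)$ spaces. Thus the threshold does not depend on $\mu$, and the exact hypothesis for $k$-fold recurrence is $s_k(G)=0$. When it holds, $R_k(A)$ is infinite for every set of positive measure. We also locate this hypothesis among the algebraic properties of $G$.

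\begin{itemize}
\item It holds for all $k$ whenever $G$ has abelian subgroups of unbounded order. Besides the OU groups this covers all non-discrete groups, and all infinite groups which are residually finite, locally finite or locally solvable (Theorem \ref{thm:abelian}).
\item It does not hold for all infinite groups. There is a finitely generated infinite group for which $k$-fold recurrence fails for every $k\ge665$, even in a Bernoulli action (Theorem \ref{thm:fail}).
\item Large abelian subgroups are not necessary. It holds for all $k$ in a simple group of prime exponent $p$ whose abelian subgroups have order at most $p$ (Theorem \ref{thm:monster}).
\end{itemize}

We do not know whether $s_k(G)=0$ for all infinite groups when $2\le k\le 664$.

The structure theorem is not used. In its place we use the maximum principle for harmonic functions, in the manner of Choquet and Deny \cite{CD}. This also gives polynomial and multidimensional recurrence (Corollary \ref{cor:poly}) and, for discrete groups, a lower bound for the measure of the intersection which is uniform over all stationary spaces (Theorem \ref{thm:uniform}).

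\section{A transfer principle for stationary actions}\label{sec:transfer}

Let $\Sigma$ be the smallest closed subsemigroup of $G$ containing the identity and the support of $\mu$. It is the support of the probability measure
$$
\bar\mu=\sum_{n\ge0}2^{-n-1}\mu^{*n},
$$
and $\bar\mu*\nu=\nu$ for every stationary $\nu$. Our first theorem turns a density theorem on a finite set into a recurrence theorem.

\begin{theorem}\label{thm:transfer}
Let $\la$ be a probability measure on a finite set $F\subset\Sigma$, and let $\Fcal$ be a family of subsets of $F$ such that every $E\subset F$ with $\la(E)>\del$ contains a member of $\Fcal$. If $(X,\nu)$ is a stationary $(G,\mu)$ space and $\nu(A)>\del$, then there are $g\in\Sigma$ and $P\in\Fcal$ with
$$
\nu\Big(\bigcap_{t\in P}(gt)^{-1}A\Big)>0.
$$
\end{theorem}

Stationarity enters only through the following lemma.

\begin{lemma}\label{lem:flat}
If $\nu(A)>\del$ and $F\subset\Sigma$ is finite, there is $g\in\Sigma$ such that $\nu((gt)^{-1}A)>\del$ for all $t\in F$.
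\end{lemma}

\begin{proof}
Put $h(g)=\nu(g^{-1}A)$. Evaluating $\bar\mu*\nu=\nu$ on $g^{-1}A$ gives
\begin{equation}\label{harm}
h(g)=\int_\Sigma h(gu)\,d\bar\mu(u).
\end{equation}
Let $M=\sup_{g\in\Sigma}h(g)$. Then $M\ge h(\id)>\del$, and we put $\eta=(M-\del)/2$.

The unitary representation of $G$ on $L^2(X,\nu)$ associated with a non-singular action is strongly continuous \cite[Appendix A.6]{BHV}. Applying this to the constant function $1$ we see that $u\mapsto u\nu$ is continuous in the total variation norm. Since $|h(gu)-h(gt)|\le\|u\nu-t\nu\|$, each $t\in F$ has a neighborhood $U_t$ such that $|h(gu)-h(gt)|\le\eta$ for all $u\in U_t$ and all $g\in G$. As $t\in\Sigma$ we have $\bar\mu(U_t)>0$.

Choose $g\in\Sigma$ with $M-h(g)<\eta\min_{t\in F}\bar\mu(U_t)$. The function $u\mapsto M-h(gu)$ is non-negative on $\Sigma$, so by \eqref{harm}
$$
\eta\,\bar\mu(U_t)>M-h(g)\ge\bar\mu(U_t)\,\big(M-h(gt)-\eta\big).
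$$
Hence $h(gt)>M-2\eta=\del$ for every $t\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Take $g$ as in the lemma. We now average as in \cite[Section 4]{FG2}. For $x\in X$ let
\begin{equation}\label{Ex}
E(x)=\{t\in F: gtx\in A\}.
\end{equation}
Then
$$
\int\la(E(x))\,d\nu(x)=\sum_{t\in F}\la(t)\,\nu((gt)^{-1}A)>\del.
$$
So $E(x)$ contains a member of $\Fcal$ for a set of $x$ of positive measure. Since $\Fcal$ is finite, a single $P\in\Fcal$ serves for a set of positive measure.
\end{proof}

When $P=\{t,\sig t,\dots,\sig^kt\}$ is a progression and $\ga=g\sig g^{-1}$, we have
\begin{equation}\label{conj}
\bigcap_{j=0}^k(g\sig^jt)^{-1}A=(gt)^{-1}\big(A\cap\ga^{-1}A\cap\cdots\cap\ga^{-k}A\big).
\end{equation}
By non-singularity, if this set has positive measure then $\ga\in R_k(A)$. Other configurations are handled in the same way. Here is an example.

\begin{cor}\label{cor:poly}
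Let $q_1,\dots,q_k:\Z\to\Z^r$ be polynomials vanishing at $0$, and let $\del>0$. There is $N$, depending only on these data, with the following property. Let $\phi:\Z^r\to G$ be a homomorphism which sends the standard basis into $\Sigma$, and let $\nu(A)>\del$ in a stationary $(G,\mu)$ space. Then for some $g\in\Sigma$ and $1\le m\le N$ the elements $\ga_i=g\phi(q_i(m))g^{-1}$ satisfy
$$
\nu(A\cap\ga_1^{-1}A\cap\cdots\cap\ga_k^{-1}A)>0.
$$
\end{cor}

\begin{proof}
By the theorem of Bergelson and Leibman \cite{BL} there is $N$ such that every subset of $\{1,\dots,N\}^r$ of density greater than $\del$ contains a set $\{a,a+q_1(m),\dots,a+q_k(m)\}$ with $1\le m\le N$. Apply Theorem \ref{thm:transfer} to the images under $\phi$ of these sets and of the uniform measure, and translate the resulting intersection by $g\phi(a)$.
\end{proof}

\section{Groups with large abelian subgroups}\label{sec:abelian}

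Recall that a group is {\em locally graded} if each of its non-trivial finitely generated subgroups has a non-trivial finite quotient. Residually finite, locally finite, locally solvable and linear groups are all locally graded.

\begin{theorem}\label{thm:abelian}
If there is no finite bound on the orders of the abelian subgroups of $G$, then $s_k(G)=0$ for every $k$. This is so in each of the following cases:
\begin{enumerate}
\item $G$ is OU;
\item $G$ has arbitrarily large finite subgroups;
\item $G$ has an infinite locally graded subgroup;
\item $G$ is not discrete.
\end{enumerate}
\end{theorem}

For finite groups, the device of passing to a large abelian subgroup appears in Solymosi \cite{Sol}. In addition to Szemer\'edi's theorem we need its analogue over a finite field, due to Furstenberg and Katznelson.

\begin{theorem}[\cite{FK}]\label{thm:FK}
For every prime $p$ and $\del>0$, if $d$ is large enough then every subset of $\F_p^d$ of density at least $\del$ contains an affine line.
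\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Fix $\del>0$. By Szemer\'edi's theorem there is $N$ such that every subset of $\{1,\dots,N\}$ of density at least $\del$ contains an arithmetic progression with $k+1$ terms. Suppose that some $\sig\in G$ has order greater than $N$, possibly infinite. Then the uniform measure on $\{\sig,\dots,\sig^N\}$ gives mass less than $\del$ to every $k$-free set.

Otherwise $G$ has finite exponent. Its abelian subgroups are then locally finite, so it has arbitrarily large finite abelian subgroups. Hence, for some prime $p$ dividing the exponent, it contains $\F_p^d$ for every $d$. An affine line in $\F_p^d$ is a coset of a non-trivial cyclic subgroup, and so contains a $k$-progression. By Theorem \ref{thm:FK}, for large $d$ the uniform measure on $\F_p^d$ gives mass less than $\del$ to every $k$-free set. In both cases $s_k(G)\le\del$.

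It remains to check the four cases. Case (1) is clear.

For (2), suppose that all abelian subgroups of a finite group $H$ have order at most $m$. The primes dividing $|H|$ are then at most $m$. A maximal abelian normal subgroup of a Sylow subgroup is its own centralizer there, so each Sylow subgroup has order at most $m\cdot m!$. Thus $|H|$ is bounded in terms of $m$.

In (3) and (4) we may assume that $G$ has finite exponent. Let $H$ be a finitely generated locally graded subgroup. By Zelmanov's solution of the restricted Burnside problem \cite{Z1,Z2}, the finite quotients of $H$ have bounded order. So the intersection $H_0$ of its subgroups of finite index has finite index. Then $H_0$ is finitely generated and has no non-trivial finite quotient, whence $H_0$ is trivial and $H$ is finite. An infinite locally graded subgroup is therefore locally finite, and (3) reduces to (2).

Finally, a non-trivial connected locally compact group has a non-trivial connected Lie quotient, by the Gleason--Yamabe theorem, and so does not have finite exponent. In case (4), then, $G$ is totally disconnected. By van Dantzig's theorem it has an open profinite subgroup. This subgroup is infinite and residually finite, so (3) applies.
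\end{proof}

\section{The threshold for multiple recurrence}\label{sec:main}

We now come to the main theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a locally compact second countable group, let $\mu$ be a probability measure whose support generates a dense subgroup, and let $k\ge1$.
\begin{enumerate}
\item In every stationary $(G,\mu)$ space, every set $A$ with $\nu(A)>s_k(G)$ is $k$-recurrent.
\item There is a stationary $(G,\mu)$ space containing a set of measure exactly $s_k(G)$ which is not $k$-recurrent.
\item If $s_k(G)=0$, then $R_k(A)$ is infinite for every set $A$ of positive measure in a stationary $(G,\mu)$ space.
\end{enumerate}
\end{theorem}

We first dispose of the difference between $\Sigma$ and $G$.

\begin{lemma}\label{lem:semi}
Either $\Sigma=G$, or $\Sigma$ contains an element of infinite order. In both cases the infimum defining $s_k(G)$ may be taken over measures supported in $\Sigma$.
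\end{lemma}

\begin{proof}
If every element of $\Sigma$ has finite order, then $\Sigma$ is a closed subgroup containing the support of $\mu$, so $\Sigma=G$. If $\sig\in\Sigma$ has infinite order, then by Szemer\'edi's theorem the uniform measures on the sets $\{\sig,\dots,\sig^N\}$ already give the infimum $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Choose $\del$ with $s_k(G)<\del<\nu(A)$. By the lemma there is a probability measure $\la$ on a finite set $F\subset\Sigma$ such that every set with $\la(E)>\del$ contains a $k$-progression. Now apply Theorem \ref{thm:transfer} and \eqref{conj}.

(2) Put $s=s_k(G)$. If $s=0$ we take $A=\emptyset$. If $s>0$ then, by Theorem \ref{thm:abelian}, $G$ is discrete, hence countable, and has finite exponent. In particular $\Sigma=G$.

Let $X\subset\{0,1\}^G$ be the compact metrizable space of all $k$-free sets. The group acts on it by $g\cdot E=Eg^{-1}$. The clopen sets $A_t=\{E\in X:t\in E\}$ satisfy $g^{-1}A_t=A_{tg}$. Let $\Ccal$ be the set of probability measures $\nu$ on $X$ with $\nu(A_t)\ge s$ for every $t\in G$. It is compact, convex and $G$-invariant.

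We claim that $\Ccal\ne\emptyset$. Let $F\subset G$ be finite and non-empty. For each probability measure $\la$ on $F$ there is a $k$-free $E\subset F$ with $\la(E)\ge s$. By the minimax theorem there is then a probability measure $\nu$ on the $k$-free subsets of $F$ with $\nu(A_t)\ge s$ for all $t\in F$. The claim follows by compactness.

The continuous affine map $\nu\mapsto\mu*\nu$ has a fixed point $\nu$ in $\Ccal$. For every $g\in G$ we have $\nu=\bar\mu*\nu\ge\bar\mu(g)\,g\nu$ and $\bar\mu(g)>0$, so the action is non-singular. The set $A=A_{\id}$ has measure at least $s$, and for $\ga\ne\id$
$$
A\cap\ga^{-1}A\cap\cdots\cap\ga^{-k}A=\{E\in X:\id,\ga,\dots,\ga^k\in E\}=\emptyset .
$$
By (1) its measure is exactly $s$.

(3) Suppose that $R=R_k(A)$ is finite, and put $r=2|R|+1$ and $\del=\nu(A)/2$. Choose $\la$ on a finite set $F\subset\Sigma$ so that every $k$-free set has mass at most $\del/r$, and take $g$ as in Lemma \ref{lem:flat}. Join $t,t'\in F$ by an edge if $gt'=\ga gt$ for some $\ga\in R\cup R^{-1}$. This graph has no loops and its degrees are less than $r$, so it has a proper coloring with $r$ colors.

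For a set of $x$ of positive measure, the set $E(x)$ of \eqref{Ex} has mass greater than $\del$. One of its color classes then has mass greater than $\del/r$ and contains a $k$-progression. So there is one monochromatic $k$-progression $\{t,\sig t,\dots,\sig^kt\}$ which lies in $E(x)$ for a set of $x$ of positive measure. By \eqref{conj}, $g\sig g^{-1}\in R$. But then $t$ and $\sig t$ are adjacent and have the same color, a contradiction.
\end{proof}

The last assertion of Theorem \ref{thm:FG} is recovered as well. If $G$ is OU then by Lemma \ref{lem:semi} we can use the uniform measure on $\{\sig,\dots,\sig^N\}$, with $\sig\in\Sigma$ of order greater than $N$. The resulting $\ga$ is conjugate to $\sig^m$ with $0<km<N$, and so has order greater than $k$.

\subsection{The size of the intersection}

For discrete groups, recurrence is uniform throughout the range in which it holds.

\begin{theorem}\label{thm:uniform}
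Let $G$ be discrete and $\del>s_k(G)$. There are $c>0$ and a finite set $T\subset G\setminus\{\id\}$, depending only on $G,\mu,k$ and $\del$, such that whenever $\nu(A)\ge\del$ in a stationary $(G,\mu)$ space,
$$
\max_{\ga\in T}\ \nu(A\cap\ga^{-1}A\cap\cdots\cap\ga^{-k}A)\ge c .
$$
\end{theorem}

\begin{proof}
Choose $\eta>0$ and $\la$ on a finite set $F\subset\Sigma$ so that every $k$-free set has mass at most $\del-2\eta$. Let $\beta=\min_{t\in F}\bar\mu(t)$. Let $S\subset\Sigma$ be a finite set containing the identity with $\bar\mu(S)\ge1-\beta\eta/2$, and put $m=\lceil2/(\beta\eta)\rceil$.

Let $h(g)=\nu(g^{-1}A)$, and suppose that $h(gt)<h(g)-\eta$ for some $t\in F$. By \eqref{harm},
$$
\sum_u\bar\mu(u)\big(h(gu)-h(g)\big)=0.
$$
The term $u=t$ is less than $-\beta\eta$, and the positive terms with $u\notin S$ contribute at most $\beta\eta/2$. So $h(gu)>h(g)+\beta\eta/2$ for some $u\in S$. Starting from the identity, we can replace $g$ by $gu$ in this way at most $m$ times. We arrive at $g\in S^m$ with $h(gt)\ge h(g)-\eta\ge\del-\eta$ for all $t\in F$.

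Now $\int\la(E(x))\,d\nu(x)\ge\del-\eta$, so $E(x)$ fails to be $k$-free on a set of measure at least $\eta$. There are at most $|F|^2$ progressions in $F$. For one of them the set \eqref{conj} has measure at least $\eta/|F|^2$. Since $\nu(B)\ge\bar\mu(u)\,\nu(u^{-1}B)$ for all $u$ and $B$, the theorem holds with
$$
c=\frac{\eta}{|F|^2}\min_{u\in S^mF}\bar\mu(u)
$$
and with $T$ the set of all $gt't^{-1}g^{-1}$, where $g\in S^m$ and $t\ne t'$ are in $F$.
\end{proof}

For a measure preserving transformation the lower bound depends only on $\del$ and $k$, and it holds for a set of times of positive density. The next proposition shows that neither feature survives: $c$ cannot be made independent of $(G,\mu)$, and the intersections may tend to zero as $\ga\to\infty$.

\begin{prop}
For every $\ep>0$ there are a finitely generated free group, a stationary space for its simple random walk, and a set $A$ with $\nu(A)>1-\ep$, such that $\nu(\ga^{-2}A)\le\ep^{|\ga|}$ for all $\ga\ne\id$. Here $|\ga|$ is the word length.
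\end{prop}

\begin{proof}
Take the free group of rank $r$ and put $q=2r-1$. Let $X$ be the space of infinite reduced words. The stationary measure $\nu$ gives mass $1/((q+1)q^{l-1})$ to each cylinder of length $l$.

Write $\ga\ne\id$ as a reduced word $uvu^{-1}$ with $v$ cyclically reduced, and put $m=|uv|\ge|\ga|/2$. At most $m(q+1)q^{m-1}$ elements have a given value of $m$. The word $\ga^2=uv^2u^{-1}$ is reduced and has length $2m$. Let $C_\ga$ be the cylinder given by its first $\lceil3m/2\rceil$ letters, and let $A=X\setminus\bigcup_{\ga\neq\id} C_\ga$. Then
$$
\nu(X\setminus A)\le\sum_{m\ge1}mq^{-m/2}.
$$
If $\ga^2x\in A$, then $x$ cancels more than $\lfloor m/2\rfloor$ letters of $\ga^2$. So $\ga^{-2}A$ lies in a single cylinder of length $\lfloor m/2\rfloor+1$, and $\nu(\ga^{-2}A)\le q^{-m/2}\le q^{-|\ga|/4}$. Now take $r$ large.
\end{proof}

\section{Groups with small abelian subgroups}\label{sec:small}

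Theorem \ref{thm:abelian} leaves the infinite groups whose abelian subgroups have bounded order. We show that multiple recurrence can fail for such a group, and that it can hold.

\subsection{Failure of multiple recurrence}

\begin{theorem}\label{thm:fail}
For every odd $n\ge665$ there are a finitely generated infinite group $G$ and a set $A$ of measure $1/n$ in a Bernoulli action of $G$ such that
\begin{equation}\label{three}
A\cap\ga^{-1}A\cap\ga^{-n}A=\emptyset\qquad\text{for every }\ga\ne\id.
\end{equation}
In particular $s_k(G)\ge1/n$ for $k\ge n$. If $n$ is prime and $k\ge n(n-1)$, then $s_k(G)=1-1/n$.
\end{theorem}

Only three sets are intersected in \eqref{three}, one more than in the Poincar\'e theorem of \cite{FG2}. The last assertion shows that the threshold of an infinite group can be arbitrarily close to $1$. We use the following theorem of Adian.

\begin{theorem}[{\cite[Chapters VI and VII]{A}}]\label{thm:Adian}
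For odd $n\ge665$ the free Burnside group $B(2,n)$ is infinite, and there is a torsion-free group $H$ with an infinite cyclic central subgroup $\langle z\rangle$ such that $H/\langle z\rangle\cong B(2,n)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Let $G=H/\langle z^n\rangle$, and let $Z$ be the image of $\langle z\rangle$, a central subgroup of order $n$. This is the group which Olshanskii \cite{O1} showed to be non-topologizable, and we use the same property as he did:
\begin{equation}\label{power}
\ga\notin Z\quad\Longrightarrow\quad\ga^n\in Z\setminus\{\id\}.
\end{equation}
To see this, lift $\ga$ to $g\in H$. Then $g^n=z^l$ for some $l$. If $n$ divided $l$ we would have $(gz^{-l/n})^n=\id$. As $H$ is torsion-free this gives $g\in\langle z\rangle$, contrary to $\ga\notin Z$.

Let $G$ act on $X=[0,1]^G$, with the product of Lebesgue measures, by $(gx)(t)=x(tg)$. The measure is invariant, hence stationary for every $\mu$. Put
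$$
A=\{x: x(\id)>x(w)\text{ for all }w\in Z\setminus\{\id\}\}.
$$
For $w\in Z$, the set $w^{-1}A$ consists of those $x$ whose restriction to $Z$ has a strict maximum at $w$. These $n$ sets are disjoint and cover $X$ up to a null set, so $\nu(A)=1/n$. If $\ga\ne\id$ then by \eqref{power} either $\ga$ or $\ga^n$ lies in $Z\setminus\{\id\}$. This gives \eqref{three}, and the lower bound for $s_k(G)$ follows from Theorem \ref{thm:main}.

Let $n$ be prime and $k\ge n(n-1)$. For every $\ga\ne\id$ the elements $\id,\ga,\dots,\ga^k$ include all of $Z$. Hence $X\setminus A$ is not $k$-recurrent and $s_k(G)\ge1-1/n$. The uniform measure on $Z$ gives the reverse inequality.
\end{proof}

\subsection{Multiple recurrence in a group of prime exponent}

\begin{theorem}\label{thm:monster}
For every sufficiently large prime $p$ there is an infinite simple group $G$ of exponent $p$, generated by two elements, such that every finite or abelian subgroup of $G$ has order $1$ or $p$, and $s_k(G)=0$ for every $k$.
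\end{theorem}

The idea is to retain only a sparse family of the lines of $\F_p^d$. It will be rich enough for Theorem \ref{thm:FK} to remain true, and sparse enough to be realized by cosets in a negatively curved group. We then pass to a periodic quotient. Placing graphs of large girth in groups is an idea of Gromov \cite{G}; for groups of finite exponent it was carried out by Coulon and Gruber \cite{CG}.

The sparse family comes from the usual deletion argument of Erd\H{o}s. A {\em $j$-cycle} consists of distinct points $v_i$ and distinct lines $\ell_i$, indexed by $i\in\Z/j\Z$, with $v_i,v_{i+1}\in\ell_i$.

\begin{lemma}\label{lem:sparse}
For every prime $p$ and $\del>0$ there are $d\ge2$ and a family $\Lcal$ of affine lines in $\F_p^d$, with no $j$-cycles for $2\le j\le4$, such that every subset of $\F_p^d$ of density at least $\del$ contains a member of $\Lcal$.
\end{lemma}

\begin{proof}
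By Theorem \ref{thm:FK} choose $m$ so that subsets of $\F_p^m$ of density at least $\del/2$ contain a line. Let $d\ge m$ be large, put $N=p^d$, and let $E\subset\F_p^d$ have density at least $\del$. With probability at least $\del/2$, the density of $E$ in a random affine subspace of dimension $m$ is at least $\del/2$. A random line in a random subspace is uniformly distributed. So $E$ contains a proportion at least $c=\del p^{-2m}/2$ of all lines, and hence at least $cN^2/p^2$ lines.

Put $C=8p^2/c$ and select each line independently with probability $C/N$. The expected number of selected lines in $E$ is at least $8N$. By Chernoff's inequality, the probability that there are fewer than $4N$ is at most $e^{-N}$. There are at most $2^N$ sets $E$, so with probability tending to $1$ each of them contains at least $4N$ selected lines.

Two points determine a line. Hence there are no $2$-cycles, and the expected number of selected $3$-cycles and $4$-cycles is at most $C^3+C^4$. With probability tending to $1$ there are fewer than $N$ of them. Delete one line from each.
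\end{proof}

Next we state the two results on periodic groups that we need.

\begin{theorem}[Delzant--Gromov \cite{DG}; see also \cite{C1,C2}]\label{thm:DG}
Given $\ep>0$ and a function $L:(0,\infty)\to(0,\infty)$, there is $n_0$ such that the following holds for every odd $n\ge n_0$. Let $\Ga$ be a non-cyclic group acting properly and cocompactly by isometries on a proper ${\rm CAT}(-1)$ space. Assume that:
\begin{enumerate}
\item[(a)] every virtually cyclic subgroup of $\Ga$ is cyclic, and the finite ones have order dividing $n$;
\item[(b)] every element of infinite order moves every point by at least $\ep$;
\item[(c)] if $g,h\in\Ga$ do not commute, then for each $R>0$ the set of points moved at most $R$ by both has diameter at most $L(R)$.
\end{enumerate}
Then $\Ga/\Ga^n$, the quotient by the subgroup generated by all $n$-th powers, is the direct limit of a sequence of quotients $\Ga=\Ga_0\to\Ga_1\to\cdots$, each of which satisfies {\rm (a)}.
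\end{theorem}

The final theorem in \cite{DG} is stated for a fixed torsion-free hyperbolic group, so we indicate how the form above is read off from its induction step. That step concerns a non-elementary group satisfying (a), the ``small centralizers hypothesis'', which acts properly and cocompactly on a proper, geodesic, simply connected hyperbolic space. It assumes that the hyperbolicity constant, and the overlap of the axes of any two short elements generating a non-elementary subgroup, are below certain absolute constants. It also assumes that hyperbolic elements have stable translation length at least $c_1/\sqrt n$. For large odd $n$ it produces a quotient by $n$-th powers with an action of the same kind, in which stable lengths are multiplied by at most $c_2/\sqrt n$. Here $c_1,c_2$ are absolute. By (c), a rescaling that depends only on $L$ gives the first two bounds, and by (b) the third then holds for $n\ge n_0(\ep,L)$. On iterating, every element eventually has finite order, so the limit is $\Ga/\Ga^n$.

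A finite subgroup of the limit is finitely presented, so it lifts to some $\Ga_i$. Thus under these hypotheses {\em every finite subgroup of $\Ga/\Ga^n$ is cyclic}.

\begin{theorem}[Obraztsov; see {\cite[Theorem 35.1]{O2}}]\label{thm:Ob}
For every sufficiently large odd $n$ the following holds. Any sequence $Q_1,Q_2,\dots$ of non-trivial countable groups without involutions embeds in a simple group, generated by two elements, in which every proper subgroup is either cyclic of order dividing $n$ or conjugate to a subgroup of some $Q_i$.
\end{theorem}

The main step is the following.

\begin{prop}\label{prop:Q}
There is an absolute constant $p_0$ such that for every prime $p\ge p_0$ and every $\del>0$ there is a countably infinite group $Q$ of exponent $p$, whose finite subgroups are cyclic, with $s_k(Q)\le\del$ for all $k$.
\end{prop}

\begin{proof}
Let $p$ be an odd prime, and let $W=\F_p^d$ and $\Lcal$ be given by Lemma \ref{lem:sparse}. For $\ell\in\Lcal$ let $D_\ell=\ell-\ell$ be its direction, a subgroup of order $p$.

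\smallskip
{\em Step 1: a negatively curved complex.}
We define a finite simplicial complex $K$ with vertices of three types. Those of types $0$ and $1$ are the pairs $(a,0)$ and $(b,1)$ with $a,b\in W$. Those of type $2$ are the pairs $(\ell,C)$ with $\ell\in\Lcal$ and $C$ a coset of $D_\ell$. Join every vertex of type $0$ to every vertex of type $1$, and add the triangles
$$
\{(a,0),\ (a+v,1),\ (\ell,a+D_\ell)\},\qquad a\in W,\quad v\in\ell\in\Lcal,
$$
together with their edges. The complex is connected, and $W$ acts on it by translations, preserving types.

The link of a vertex of type $0$ or $1$ is the incidence graph of the points of $W$ and the lines of $\Lcal$, which has girth at least $10$. The link of $(\ell,C)$ is the complete bipartite graph on $C\times\{0\}$ and $(C+\ell)\times\{1\}$, which has girth $4$.

Let $\Delta$ be the hyperbolic triangle with angles $\pi/5,\pi/5,\pi/2$ at vertices of types $0,1,2$, and let $\rho$ be its diameter. Give every simplex of $K$ the metric of the corresponding face of $\Delta$. Every embedded loop in a link then has length at least $2\pi$. By the link condition and the Cartan--Hadamard theorem \cite[Chapters II.4 and II.5]{BH}, the universal cover $Y$ of $K$ is a proper ${\rm CAT}(-1)$ space.

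Let $\Ga$ be the group of all lifts to $Y$ of elements of $W$, so that
$$
1\to\pi_1(K)\to\Ga\to W\to1
$$
is exact. The group $\Ga$ acts properly and cocompactly, and it is not cyclic since $d\ge2$. The stabilizer in $\Ga$ of a point of $Y$ maps isomorphically onto the stabilizer in $W$ of its image. It therefore has order $p$ for a vertex of type $2$, and is trivial for every other point. Since fixed point sets are convex, {\em a non-trivial element of $\Ga$ fixes at most one point}.

\smallskip
{\em Step 2: the hypotheses of Theorem \ref{thm:DG}.}
We verify them for $n=p$, with $\ep$ and $L$ depending only on $\Delta$.

(a) A finite subgroup fixes a point of $Y$, so it has order $1$ or $p$. An infinite virtually cyclic subgroup preserves the unique axis of an infinite cyclic normal subgroup. It acts on this line properly and, by Step 1, faithfully. As it has no involutions it is cyclic.

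(b) The type-preserving map $Y\to\Delta$ which is isometric on each simplex does not increase distances. Let $\Delta_i$ be $\Delta$ with the side opposite the vertex of type $i$ removed. Choose $\ep>0$ so that every open $\ep$-ball in $\Delta$ lies in some $\Delta_i$. The preimage of $\Delta_i$ in $Y$ is the disjoint union of the open stars of the vertices of type $i$. If $\dist(y,gy)<\ep$, the segment $[y,gy]$ therefore lies in the open star of a single vertex $w$. The open stars of $w$ and $gw$ both contain $gy$, so $gw=w$. Thus
\begin{equation}\label{fix}
\dist(y,gy)<\ep\ \Longrightarrow\ g\text{ fixes a vertex within $\rho$ of }y.
\end{equation}
In particular such a $g$ has finite order.

(c) Suppose that $g$ and $h$ both move each of the points $x$ and $y$ by at most $R$. Let $D=\dist(x,y)$, and let $c:[-D/2,D/2]\to Y$ be the geodesic from $x$ to $y$. Put $\tau_g=\dist(x,gy)-D$, so that $|\tau_g|\le R$, and define $\tau_h$ likewise.

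Let $|t|\le R+2\rho$ and let $D$ be large. Consider the point of $[x,gy]$ at distance $D/2-t$ from $gy$. It is as far from $gy$ as $gc(t)$ is, and as far from $x$ as $c(t+\tau_g)$ is. Each of the triangles $(gy,x,gx)$ and $(x,y,gy)$ has a side of length at most $R$. In the hyperbolic plane, the two long sides of such a triangle approach each other exponentially fast away from the short side. By ${\rm CAT}(-1)$ comparison there is thus $L(R)$, depending only on $R,\ep$ and $\rho$, such that $D>L(R)$ implies
$$
\dist\big(gc(t),c(t+\tau_g)\big)<\ep/4\qquad\text{for }|t|\le R+2\rho,
$$
and the same for $h$.

For $|t|\le2\rho$, both $ghc(t)$ and $hgc(t)$ are then at distance less than $\ep/2$ from $c(t+\tau_g+\tau_h)$. Apply \eqref{fix} to the element $(hg)^{-1}gh$ at the points $c(-2\rho)$ and $c(2\rho)$. It fixes two distinct vertices, so $gh=hg$.

We take $p_0=\max(3,n_0(\ep,L))$, which is independent of $p$ and $\del$. For $p\ge p_0$ all finite subgroups of $Q=\Ga/\Ga^p$ are cyclic. The map $\Ga\to W$ factors through $Q$, so $Q$ is not cyclic, and hence is infinite.

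\smallskip
{\em Step 3: the lines are cosets.}
Fix a vertex $o\in Y$ over $(0,0)$. For $v\in W$ let $y_v$ be the neighbor of $o$ over $(v,1)$. The group $\Ga$ acts simply transitively on the vertices of type $1$, so there is a unique $t_v\in\Ga$ with $t_vy_0=y_v$.

For $\ell\in\Lcal$ let $w_\ell$ be the neighbor of $o$ over $(\ell,D_\ell)$, and let $\ga_\ell$ generate its stabilizer. The vertex $w_\ell$ has exactly $p$ neighbors of type $1$, namely the $y_v$ with $v\in\ell$. The group $\langle\ga_\ell\rangle$ permutes them freely, hence transitively. So $\{t_v:v\in\ell\}$ is a coset $\langle\ga_\ell\rangle t$. The image of $\ga_\ell$ in $W$ generates $D_\ell$, so its image in $Q$ is not the identity.

Let $\la$ be the image in $Q$ of the uniform measure on $W$ under $v\mapsto t_v$. If $E\subset Q$ and $\la(E)\ge\del$, then by the choice of $\Lcal$ the set $E$ contains the image of one of these cosets. It therefore contains a $k$-progression for every $k$.
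\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monster}]
Let $Q_i$ be given by Proposition \ref{prop:Q} with $\del=1/i$, and let $G$ be given by Theorem \ref{thm:Ob} with $n=p$. It is infinite and simple, so its finite subgroups and its cyclic subgroups are proper. Each of them is either cyclic of order dividing $p$ or conjugate into some $Q_i$, and in both cases has order $1$ or $p$. So $G$ has exponent $p$. Its abelian subgroups are locally finite, and hence also have order $1$ or $p$. Finally, a $k$-free subset of $G$ meets $Q_i$ in a $k$-free set, so $s_k(G)\le s_k(Q_i)\le1/i$ for every $i$.
\end{proof}

\end{document}
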